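\documentclass[doublecol]{epl2}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal{E}}

\title{Electric dipoles vs. magnetic dipoles - for any number of molecules in a trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Orbital angular momentum of trapped electric dipoles}
\institute{}

\abstract{We study the orbital angular momentum $L$ generated by dipolar forces among $N$ bosonic polar molecules in a spherically symmetric trap. For two weakly coupled molecules it is known to be very small. We prove that for every $N$ and every coupling the ground state obeys $\av{L^2}\le\sqrt3\,|E_{dd}|/B$ and $\av{L^2}\le N\min(111\eta^2,\sqrt{6\eta})$. Here $E_{dd}$ is the dipolar energy, $B$ is the rotational constant and $\eta$ is the dipolar coupling at contact in units of $B$. The dependence on $N$ and $\eta$ is optimal. At weak coupling we find the exact leading term, with a relative error independent of $N$ and of the trap. An operator inequality extends the bound linear in $N$ to excited states.}

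\begin{document}
\maketitle

\section{Introduction}
Dipolar forces exchange angular momentum between the internal state of particles and their motion. For magnetic atoms this leads to the Einstein--de Haas effect \cite{edh}, to circulating ground states of condensates \cite{circ} and to a transfer of $\av{L^2}$ between the levels of two trapped atoms \cite{atoms}. Polar molecules can now be condensed too \cite{bec,review}, and their dipoles interact much more strongly, so it is natural to ask whether they behave alike.

G\'orecki and Rz\k{a}\.zewski \cite{GR} considered two such molecules in a harmonic trap without external fields. Using perturbation theory and numerics, they found almost no $\av{L^2}$ in the ground state and attributed this to the large rotational energy. A sizeable transfer appeared only in certain excited states. Later work on pairs treated one-dimensional traps \cite{dawid} and the dependence of the forces on the rotational state \cite{walraven}. Many rotators have been described by single-mode and Bogoliubov theories \cite{armaitis,smith}, or numerically on lattices \cite{abolins}, where strong coupling produces orientational order. Rigorous van der Waals expansions \cite{AS} concern the energy at fixed positions of the nuclei. To our knowledge, none of these works bounds the angular momentum transferred in a many-body system.

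The two-body answer does not settle the question. Adding the rotational angular momenta of $N$ molecules by the triangle inequality allows $\av{L^2}\sim N^2$, which is the order found for magnetic condensates. In this Letter we show that the correct order for electric dipoles is $N$, at any coupling, and we determine its dependence on the coupling. The motion is treated exactly, and no many-body gap is assumed.

Several tools are borrowed. Moment inequalities are standard for Bose gases \cite{PS} and have been applied to the angular momentum of dipolar gases \cite{roccuzzo}. Bounding a moment of inertia by a trial flow follows Leggett \cite{leggett}. We also use Onsager's electrostatic inequality \cite{onsager} and a maximum principle of the Li--Yau type \cite{LY}.

\section{Rigid rotator model}
Molecule $j=1,\dots,N$, with $N\ge2$, has position $x_j\in\mathbb R^3$ and orientation $e_j\in S^2$. In oscillator units the model of Ref.~\cite{GR} becomes
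\begin{align}
H&=H_0+B\sum_jL_j^2+V,\quad H_0=-\tfrac12\Delta_x+U(x),\nonumber\\
V&=g\sum_{j<k}\frac{e_j\cdot e_k-3(e_j\cdot\hat r_{jk})(e_k\cdot\hat r_{jk})}{r_{jk}^3},
\end{align}
with $g,B>0$. Wave functions vanish on the boundary of the hard-core domain $\Lambda=\{r_{jk}>b\text{ for all }j\neq k\}$. The potential $U$ is smooth, bounded below, confining, and invariant under permutations and common rotations. It may contain isotropic intermolecular forces in addition to the trap. We define
\begin{equation}
\eta=\frac{g}{Bb^3},\qquad\kappa=\frac1{Bb^2}.
\end{equation}
The HCl-like parameters of Ref.~\cite{GR} correspond to $\eta\approx3.7\cdot10^{-5}$ and $\kappa\approx2.7\cdot10^{-6}$. All constants $c,C>0$ below, and those implied by $O(\cdot)$, are independent of $N$, $U$, $B$, $g$ and $b$.

Since $\Lambda$ is connected, the lowest eigenvalue $E$ is simple and its eigenfunction $\psi$ is positive \cite{RS}. Thus $\psi$ is bosonic and invariant under rotations. With $L$ the total orbital angular momentum, $S=\sum_jL_j$ and $J=L+S$, we have $J\psi=0$ and $\av{L^2}=\av{S^2}$.

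We collect the orientations in a vector $e\in\mathbb R^{3N}$ and write $v=V/B=\frac12e\cdot Me$. The symmetric matrix $M(x)$ has zero diagonal $3\times3$ blocks, and $h=Me$ is the vector of local fields. Onsager's argument gives
\begin{equation}
-8\eta\le M\le16\eta,\qquad v\ge-4N\eta.\label{ons}
\end{equation}
Indeed, spread arbitrary dipoles $u_j$ uniformly over disjoint balls of radius $b/2$. Twice the electrostatic energy of this polarization $\mathcal P$ is $b^{-3}(u\cdot Mu/\eta+8|u|^2)$. In Fourier space it is $4\pi$ times the squared norm of the longitudinal part of $\mathcal P$. It therefore lies between $0$ and $4\pi\int|\mathcal P|^2=24b^{-3}|u|^2$.

From now on $\nabla=(\nabla_j)$ and $\Delta$ act on orientations only, and $P$ is the block-diagonal projector with blocks $P_j=1-e_je_j^T$. Averages of functions, and their norms $\|\cdot\|$, are taken with the weight $\psi^2$. For a matrix, $\|\cdot\|$ is the operator norm. We put $p=\nabla\ln\psi$ and
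\begin{align}
n&=\|p\|^2=E_{rot}/B,\qquad w=-\av v=-E_{dd}/B,\nonumber\\
q&=\tfrac1{12}\av{\tr M^2}=\frac{g^2}{B^2}\Big\langle\sum_{j<k}r_{jk}^{-6}\Big\rangle .
\end{align}

\section{Sum rules}
Let $a$ run over the three Cartesian unit vectors. Then $S_a=-iX_a$ with $X_a=\sum_j(a\times e_j)\cdot\nabla_j$. If $A_a$ is the block-diagonal matrix acting as $a\times$, the torque is
\begin{equation}
T_a=X_av=\tfrac12e\cdot M_ae,\qquad M_a=MA_a-A_aM.
\end{equation}
Each pair term of $v$ is linear in both orientations, and each block of $M$ is a symmetric traceless tensor. Hence
\begin{equation}
-\Delta v=4v,\qquad\sum_aX_a^2v=-6v,\label{cas}
\end{equation}
and $\sum_a\tr M_a^2=6\tr M^2$. Also $\|M_a\|\le32\eta$.

For real $F,G$ with $F\psi$ and $G\psi$ of finite energy, $\av{F\psi|H-E|G\psi}=B\,\cE(F,G)$, where
\begin{equation}
\cE(F,G)=\av{\nabla F\cdot\nabla G}+\frac1{2B}\av{\nabla_xF\cdot\nabla_xG}.\label{form}
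\end{equation}
We abbreviate $\cE(F,F)$ to $\cE(F)$. Let $f_a=X_a\ln\psi$. Rotations of the orientations commute with $H-V$, and $V$ and $X_aV$ are bounded. Differentiating the Schr\"odinger equation along these rotations shows that $X_a\psi$ is in the domain of $H$ and that $(H-E)X_a\psi=-BT_a\psi$. Therefore $\cE(f_a,F)=-\av{T_aF}$. We need the moments
\begin{align}
m_0&=\sum_a\|f_a\|^2=\av{L^2},&m_1&=\sum_a\cE(f_a),\nonumber\\
m_2&=\sum_a\|T_a\|^2,&m_3&=\sum_a\cE(T_a).
\end{align}
Integration by parts and (\ref{cas}) give
\begin{equation}
m_1=-\sum_a\av{T_af_a}=\tfrac12\sum_a\av{X_aT_a}=3w.\label{m1}
\end{equation}
By the Schwarz inequality $m_1^2\le m_0m_2$. Since $m_2=-\sum_a\cE(f_a,T_a)$, also $m_2^2\le m_1m_3$. Thus
\begin{equation}
\av{L^2}^2\ge m_1^3/m_3.\label{low}
\end{equation}

Two further identities hold for any positive weight $\psi^2$ that is smooth in $e$. First, if $-\Delta G=\lambda G$, then
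\begin{equation}
\lambda\av{FG}=\av{\nabla F\cdot\nabla G}+2\av{F\,p\cdot\nabla G}.\label{ibp}
\end{equation}
The same holds on a single sphere. A special case is
\begin{equation}
\av{p\cdot\nabla v}=2\av v.\label{pv}
\end{equation}
Second, the field $\nabla_j(\sigma\psi^2)\times e_j$ has no divergence on the $j$th sphere, for any $\sigma$ smooth in $e_j$. Hence
\begin{equation}
\av{(\nabla_j\sigma\times e_j)\cdot\nabla_jF}=-2\av{\sigma\,(p_j\times e_j)\cdot\nabla_jF}.\label{curl}
\end{equation}

\section{Ground state at any coupling}
\textbf{Result 1.} \emph{For all $N$, $U$, $B$, $g$ and $b$,}
\begin{equation}
\av{L^2}^2\le\frac{3|E_{dd}|}{B}\min\Big(\frac{E_{rot}}B,\frac N2\Big).\label{main}
\end{equation}
\emph{Consequently $\av{L^2}\le\sqrt3\,|E_{dd}|/B$, and}
\begin{equation}
\av{L^2}\le N\min\big(64\sqrt3\,\eta^2,\sqrt{6\eta}\big).\label{ext}
\end{equation}

To prove it, we write $\av{f_aF}=-\frac12\av{X_aF}$ in the form $\av{Z_a\cdot\nabla F}$ in two ways. The direct choice is $Z_{aj}=-\frac12a\times e_j$, for which $\sum_a\|Z_a\|^2=N/2$. For the second choice, take $\sigma=a\cdot e_j$ in (\ref{curl}). Then $\nabla_j\sigma\times e_j=a\times e_j$, so
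\begin{equation}
\av{f_aF}=\av{Z_a\cdot\nabla F},\quad Z_{aj}=(a\cdot e_j)\,p_j\times e_j.\label{Z}
\end{equation}
Now $\sum_a\|Z_a\|^2=n$. This flow vanishes when the molecules do not rotate, which is why it controls weak coupling. Put $F=f_a$, sum over $a$ and use the Schwarz inequality. We obtain $m_0^2\le\min(n,N/2)\,m_1$, which by (\ref{m1}) is (\ref{main}).

Let $E_0$ be the lowest eigenvalue of $H_0$. A trial state independent of $e$ gives $E\le E_0$, while $E\ge E_0+B(n-w)$. So $n\le w$. Since $\nabla v=Ph$, eq.~(\ref{pv}) gives $2w\le\sqrt n\,\|h\|$. Together with (\ref{ons}),
\begin{equation}
n\le w\le\tfrac14\|h\|^2\le64N\eta^2,\qquad w\le4N\eta.\label{nw}
\end{equation}
Inserting these in (\ref{main}) completes the proof.

For the parameters of Ref.~\cite{GR}, eq.~(\ref{ext}) gives $\av{L^2}<1.6\cdot10^{-7}N$ at any density.

\section{Local fields}
Lower bounds and exact coefficients require more information on $h$. Because $r^{-3}$ is not summable in three dimensions, a single $|h_j|$ has no bound uniform in $N$. We show that large values contribute little. In the following lemma, averages, $p$ and $n$ refer to any normalized positive wave function that is smooth in $e$.

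\textbf{Lemma 1.} \emph{Let $G(x)$ be a $3N\times3N$ matrix with $\|G\|\le\gamma$. Put $u=Ge$, $\tau=\av{\tr G^TG}$ and $Q=\tau+n$. Then}
\begin{equation}
\|u\|^2\le\tau+\gamma^2n.\label{a}
\end{equation}
\emph{If $G$ is symmetric with zero diagonal blocks, $\gamma\le1$ and $t=\gamma^{2/3}$, then also}
\begin{gather}
\sum_j\av{|u_j|^2\,1_{|u_j|>4t}}\le CtQ,\label{tail}\\
\|Pu\|^2=\tfrac29\tau+O(tQ).\label{b}
\end{gather}

For the proof, let $z$ be a row of $G$ and $\xi=z\cdot e$. As $-\Delta\xi=2\xi$, eq.~(\ref{ibp}) gives, for Lipschitz $\theta$,
\begin{equation}
2\av{\xi\,\theta(\xi)}=\av{\theta'(\xi)|Pz|^2}+2\av{\theta(\xi)\,z\cdot p}.\label{row}
\end{equation}
With $\theta(\xi)=\xi$ we get $\av{\xi^2}\le\av{|z|^2}+\av{(z\cdot p)^2}$. Summing over rows yields (\ref{a}).

Next take $\theta=\operatorname{sgn}(\xi)(|\xi|-t)_+$. Then $\theta^2\le\xi\theta$ and $\theta'\le\xi^2/t^2$, while $|z|\le\gamma$. Summing (\ref{row}) over rows gives
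\begin{equation*}
\sum\av{\theta^2}\le\gamma^2t^{-2}\|u\|^2+\gamma^2n\le2tQ.
\end{equation*}
If $|u_j|>4t$, its largest component $\xi$ has $|\xi|>2t$, so $|u_j|^2\le3\xi^2\le12\theta(\xi)^2$. This proves (\ref{tail}).

If a symmetric $3\times3$ matrix $K$ does not depend on $e_j$, eq.~(\ref{ibp}) on the $j$th sphere with $\lambda=6$ gives
\begin{equation}
\av{e_j\cdot Ke_j}=\tfrac13\av{\tr K}+\tfrac23\av{p_j\cdot Ke_j}.\label{K}
\end{equation}
Apply this to $K_j=(G^2)_{jj}$, for which $\sum_j|K_je_j|^2\le\gamma^2\tr G^2$. We find $\av{\tr G^2P}=\frac23\tau+O(\gamma Q)$. The sum of (\ref{row}) with $\theta=\xi$ then reads
\begin{equation*}
\|u\|^2=\tfrac12\av{\tr G^2P}+\av{u\cdot Gp}=\tfrac13\tau+O(\gamma Q).
\end{equation*}
Finally, $u_j$ does not depend on $e_j$, so (\ref{K}) applies to $K=u_ju_j^T1_{|u_j|\le4t}$, with $|Ke_j|\le4t|u_j|$. Together with (\ref{tail}) this gives $\sum_j\av{(e_j\cdot u_j)^2}=\frac13\|u\|^2+O(tQ)$. Subtracting from $\|u\|^2$ proves (\ref{b}).

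We also need derivatives with respect to positions. For $F=v$ or $T_a$, a Cartesian component of $\nabla_{x_j}F$ equals $e_j\cdot(Ge)_j$, where the blocks of $G$ have norm at most $C\eta b^3r_{jk}^{-4}$. The hard core implies $\sum_{k\ne j}r_{jk}^{-4}\le Cb^{-4}$. Thus $\|G\|\le C\eta/b$ and $\tr G^TG\le Cb^{-2}\tr M^2$. By (\ref{a}) and by $|e|^2=N$,
\begin{equation}
B^{-1}\|\nabla_xF\|^2\le C\kappa\min(q+\eta^2n,\;N\eta^2).\label{dx}
\end{equation}

\textbf{Lemma 2.} \emph{If $0<\beta\le\frac12$ and $16\beta\eta\le1$, the ground state satisfies}
\begin{equation}
w-n\ge\beta q\Big[\tfrac23(1-\beta)-C(\beta\eta)^{2/3}-C\kappa\beta\Big].\label{var}
\end{equation}

Let $\phi(x)^2=\int\psi^2de$. By the Schwarz inequality $\av{\phi|H_0|\phi}\le\av{\psi|H_0|\psi}$. We use the trial state $\chi=\phi\zeta$, where $\zeta\propto e^{-\beta v/2}$ and $\int\zeta^2de=1$ for each $x$. It has the same distribution of positions as $\psi$, hence the same $q$. For this state $p=-\beta\nabla v/2$, so
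\begin{equation*}
n_\chi=\tfrac14\beta^2\|\nabla v\|_\chi^2,\qquad\av v_\chi=-\tfrac14\beta\|\nabla v\|_\chi^2,
\end{equation*}
the latter by (\ref{pv}). Moreover, $\nabla_x\ln\zeta$ is $-\beta/2$ times the deviation of $\nabla_xv$ from its mean at fixed $x$. The variational principle therefore gives
\begin{equation*}
n-w\le-\tfrac14\beta(1-\beta)\|\nabla v\|_\chi^2+\frac{\beta^2}{8B}\|\nabla_xv\|_\chi^2.
\end{equation*}
Apply Lemma 1 to $\chi$ with $G=\beta M$, $\gamma=16\beta\eta$ and $\tau=12\beta^2q$. Equation (\ref{a}) gives $4n_\chi\le\tau+n_\chi$, so $n_\chi\le4\beta^2q$. Then (\ref{b}) gives $\|\nabla v\|_\chi^2=\frac83q+O((\beta\eta)^{2/3}q)$, and (\ref{dx}) gives $B^{-1}\|\nabla_xv\|_\chi^2\le C\kappa q$. This proves (\ref{var}).

\section{Ground state at weak coupling}
\textbf{Result 2.} \emph{Let $\eta\le1/32$, $\kappa\le1$ and $\varepsilon=\eta^{1/3}+\kappa^{1/2}$. Uniformly in $N$ and $U$,}
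\begin{equation}
\av{L^2}=\frac{g^2}{4B^2}\Big\langle\sum_{j<k}r_{jk}^{-6}\Big\rangle\,[1+O(\varepsilon)].\label{weak}
\end{equation}
\emph{With the same relative accuracy, $\av{L^2}$ equals $3E_{rot}/2B$ and $3|E_{dd}|/4B$.}

For one pair, the coefficient follows from perturbation theory with the excitation energy $4B$ of the state $l_1=l_2=1$ (Ref.~\cite{GR} prints $6B$ in this denominator). The content of (\ref{weak}) is that the pairs add independently even when $N\eta^2\gg1$, where the expansion of the wave function is no longer useful.

From (\ref{a}) and (\ref{nw}) we have $\|h\|^2\le12q+\frac1{16}\|h\|^2$, so $n\le4q$. Lemma 1 with $G=M$ or $M_a$ and $\gamma=32\eta$ gives
\begin{align}
\|\nabla v\|^2&=\tfrac83q+O(\varepsilon^2q),\nonumber\\
\sum_a\|\nabla T_a\|^2&=16q+O(\varepsilon^2q).\label{grad}
\end{align}
By (\ref{dx}), also $m_3=16q+O(\varepsilon^2q)$. Using (\ref{pv}) and Lemma 2 with $\beta=\frac12$, we find
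\begin{equation}
\|p+\tfrac14\nabla v\|^2=n-w+\tfrac1{16}\|\nabla v\|^2\le C\varepsilon^2q.\label{p}
\end{equation}
It follows that $n=q/6+O(\varepsilon q)$ and, by (\ref{pv}), that $w=q/3+O(\varepsilon q)$. Thus $m_1=q+O(\varepsilon q)$, and (\ref{low}) gives $\av{L^2}\ge\frac14q(1-C\varepsilon)$.

For the upper bound we remove from the flow (\ref{Z}) its almost divergence-free part. By (\ref{p}), $Z_a$ differs by $O(\varepsilon\sqrt q)$ in norm from $-\frac14Y$, where $Y_j=(a\cdot e_j)\,h_j\times e_j$. Let $\sigma_j=(a\cdot e_j)(h_j\cdot e_j)$ and $\Gamma=MA_a+A_aM$. The matrix $\Gamma$ is antisymmetric, has zero diagonal blocks, and satisfies $\|\Gamma\|\le32\eta$. Vector algebra and $-2A_aM=M_a-\Gamma$ give
\begin{align}
Y_j&=\tfrac12\nabla_j\sigma_j\times e_j+\tfrac12P_j(h_j\times a)\nonumber\\
&=\tfrac12\nabla_j\sigma_j\times e_j+\tfrac14\nabla_jT_a-\tfrac14P_j(\Gamma e)_j.\label{hodge}
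\end{align}
We pair the first and last terms with $\nabla F$.

For the first term, note that the condition $|h_j|\le4t$, with $t=(32\eta)^{2/3}$, does not involve $e_j$. Where it holds we use (\ref{curl}) and $|\sigma_j|\le4t$. Elsewhere we use $|\nabla_j\sigma_j|\le2|h_j|$ and (\ref{tail}). The sum over $j$ is at most $C(t\sqrt n+\sqrt{tq})\|\nabla F\|$ in modulus.

For the last term, apply the identity $\int_{S^2}\nabla_kG=2\int_{S^2}e_kG$ to the components of $G=\psi^2\nabla_jF$, with $k\ne j$, and contract with $\Gamma_{jk}$. The second derivatives of $F$ cancel in the sum over $j,k$, because $\Gamma$ is antisymmetric. What remains is
\begin{equation*}
\av{\nabla F\cdot\Gamma e}=\av{\nabla F\cdot\Gamma p},
\end{equation*}
which is at most $32\eta\sqrt n\,\|\nabla F\|$ in modulus. Altogether,
\begin{equation}
\av{f_aF}=-\tfrac1{16}\av{\nabla T_a\cdot\nabla F}+O(\varepsilon\sqrt q\,\|\nabla F\|).\label{key}
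\end{equation}
Put $F=f_a$, sum over $a$ and use (\ref{grad}). Then $m_0\le(\frac14+C\varepsilon)\sqrt{qm_1}$, which completes the proof.

The same estimates give the Einstein--de Haas response. A magnetic field acting on the rotational magnetic moments adds a term $-\Omega S_z$ to $H$. For small $\Omega$ the ground state keeps $J_z=0$, so $\av{L_z}=-\mathcal I\Omega+O(\Omega^2)$. First-order perturbation theory gives $\mathcal I=(2/B)\sup_F\av{f_zF}^2/\cE(F)$. The three axes are equivalent, so the two flows used for Result 1 imply, at any coupling,
\begin{equation}
\mathcal I\le\frac2{3B}\min\Big(\frac{E_{rot}}B,\frac N2\Big).
\end{equation}
At weak coupling, (\ref{key}) bounds $\mathcal I$ from above and the choice $F=f_z$ bounds it from below. Both give $\mathcal I=(q/24B)[1+O(\varepsilon)]$.

\section{Optimality of the bound}
The quantity $s=N^{-1}\av{\sum_{j<k}(b/r_{jk})^6}$ measures how closely the molecules are packed, and $q=Ns\eta^2$.

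\textbf{Result 3.} \emph{(i) If $\kappa\le1$, then for all $N$, $U$ and $\eta$,}
\begin{equation}
\av{L^2}\ge c\,s^{3/2}N\min(\eta^2,\sqrt\eta).\label{opt}
\end{equation}
\emph{(ii) For $U=\frac12\sum_j|x_j|^2$ we have $s\ge c$ whenever $N\ge4$ and $N^{2/3}\ge b^{-4}+gb^{-5}$.}

\emph{(iii) For $N=2$ in this trap, $\av{L^2}/\sqrt{6\eta}\to1$ as $B,\eta\to\infty$ at fixed $b$.}

By (i) and (ii), the two sides of (\ref{ext}) are of the same order for a large harmonically trapped sample with $\kappa\le1$. By (iii), the constant multiplying $N|E_{dd}|/B$ in (\ref{main}) cannot be lowered.

For (i), take $\beta=\beta_0/(1+\eta)$ in Lemma 2, with a small absolute constant $\beta_0$. This gives $w\ge cq/(1+\eta)$. From $\|M_a\|\le32\eta$ and (\ref{dx}) we have $m_3\le CN\eta^2$. Then (\ref{low}) yields $\av{L^2}\ge cNs^{3/2}\eta^2(1+\eta)^{-3/2}$.

For (ii), let $R^2=N^{-1}\sum_j|x_j|^2$. Confining the molecules to balls of radius $b/2$ on a cubic lattice of spacing $3b$ shows that $E\le C(Nb^{-2}+N^{5/3}b^2)$. By (\ref{ons}), $E\ge\frac12N\av{R^2}-4Ngb^{-3}$. Hence $\av{R^2}\le Cb^2N^{2/3}$.

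In any configuration at least $N/2$ molecules lie within $\sqrt2R$ of the origin. Let $d_j$ be the nearest-neighbour distances among them. The balls of radii $d_j/2$ around them are disjoint, so $\sum d_j^3\le CR^3$. Convexity gives $\sum d_j^{-6}\ge cN^3R^{-6}$, and Jensen's inequality gives $s\ge cN^2b^6\av{R^2}^{-3}\ge c$.

For (iii), we have $v\ge-2\eta$, with equality only at $r_{12}=b$ and $e_1=e_2=\pm\hat r_{12}$. Equation (\ref{main}) thus gives $\av{L^2}\le\sqrt{6\eta}$. Take a fixed trial state supported where $v\le-2(1-\delta)\eta$. It gives $-Bw\le E\le C'(1+B)-2(1-\delta)B\eta$, with $C'$ depending on $\delta$ and $b$. Since $\delta>0$ is arbitrary, $w/\eta\to2$, and $\psi^2$ concentrates on the minima of $v$. There $\nabla_jT_a=3\eta\,a\times e_j$, so $\sum_a|\nabla T_a|^2=36\eta^2$. As $\kappa\to0$, eq.~(\ref{dx}) shows that $m_3/\eta^2\to36$. With $m_1/\eta\to6$, eq.~(\ref{low}) gives the matching lower bound.

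\section{Excited states}
Excited states change sign, so the preceding argument does not apply to them. They can be controlled through a pointwise property of $\psi$.

\textbf{Result 4.} \emph{For all parameters, and without any restriction on exchange symmetry,}
\begin{equation}
(J-L)^2\le N\Big(\frac{H-E}B+2\sqrt{6\eta}\Big)\label{op}
\end{equation}
\emph{as quadratic forms.}

We first show that
\begin{equation}
\sum_aX_a^2\ln\psi\ge-y_0,\qquad y_0=2N\sqrt{6\eta}.\label{semi}
\end{equation}
Fix a continuous path $x(t)$ in $\Lambda$. Let $\Phi>0$ solve $\partial_t\Phi=B(\Delta-v)\Phi$ on $(S^2)^N$, with $v$ evaluated along the path and $\Phi=1$ initially. Then $W=\ln\Phi$ obeys $B^{-1}\partial_tW=\Delta W+|\nabla W|^2-v$. The $X_a$ generate isometries, so by (\ref{cas}) the function $y=\sum_aX_a^2W$ satisfies
\begin{equation*}
B^{-1}\partial_ty=\Delta y+2\nabla W\cdot\nabla y+2\sum_a|\nabla X_aW|^2+6v.
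\end{equation*}
Since $\sum_{a,j}|a\times e_j|^2=2N$, we have $y^2\le2N\sum_a|\nabla X_aW|^2$. By (\ref{ons}), the last two terms add up to at least $(y^2-y_0^2)/N$. Initially $y=0$, so the minimum principle on the compact manifold $(S^2)^N$ gives $y\ge-y_0$ at all times. Equivalently,
\begin{equation}
\sum_a\frac{(X_a\Phi)^2}\Phi\le\sum_aX_a^2\Phi+y_0\Phi.\label{cone}
\end{equation}

The left side of (\ref{cone}) is convex and homogeneous in $\Phi$, and the right side is linear. The inequality therefore survives superposition with positive weights. Let $\phi_0(x)\ge0$ be a nonzero smooth function with compact support in $\Lambda$. By the Feynman--Kac formula in the position variables, $e^{-t(H-E)}\phi_0$ is, at each $x$, such a superposition. As $t\to\infty$ it tends to a positive multiple of $\psi$ in the graph norm of $H$. This norm controls two derivatives in $e$, because $H_0$ commutes with $\Delta$ and $V$ is bounded. Along a subsequence, (\ref{cone}) thus passes to the limit almost everywhere, which proves (\ref{semi}).

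Now let $\varphi=F\psi$ be any smooth complex function of compact support. We have $\psi X_aF=X_a\varphi-f_a\varphi$, and integration by parts gives
\begin{equation*}
\int\psi^2|X_aF|^2=\int|X_a\varphi|^2+\int(X_af_a+f_a^2)|\varphi|^2.
\end{equation*}
Also $\sum_a|X_aF|^2=|\sum_je_j\times\nabla_jF|^2\le N|\nabla F|^2$. Using (\ref{semi}) and (\ref{form}), we obtain
\begin{equation*}
\av{\varphi|S^2|\varphi}\le\frac NB\av{\varphi|H-E|\varphi}+y_0\av{\varphi|\varphi}.
\end{equation*}
Such functions form a form core, so (\ref{op}) follows.

Any state with $J=0$ and mean excitation energy $\Delta E$ therefore has $\av{L^2}\le N(\Delta E/B+2\sqrt{6\eta})$, at all times of its evolution. The inequality covers the resonant shells in which Ref.~\cite{GR} found anticrossings, although it does not locate them. It also holds for fermions, with $E$ still the bosonic ground-state energy.

\section{Comparison to magnetic dipoles}
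A magnetic atom carries its spin at no cost in energy, and dipolar forces only need to redirect it. In the mean-field ground states of Ref.~\cite{circ}, the orbital angular momentum reaches a sizeable fraction of $\hbar$ per atom, so that $\av{L^2}$ is of order $N^2$.

This cannot happen for the electric dipoles considered here. By (\ref{ext}), the probability of finding $L^2\ge\delta^2N^2$ in the ground state is at most $\sqrt{6\eta}/(\delta^2N)$. By (\ref{op}), a state with $\av{(J-L)^2}\ge\delta^2N^2$ has an excitation energy of at least $B(\delta^2N-2\sqrt{6\eta})$, which is extensive. These bounds do not require $B$ to be large. They hold equally in a gas, a solid or an orientationally ordered phase. What separates the two kinds of dipoles is that the components of an electric dipole commute, and its angular momentum comes only from rotation. This makes the ground state positive.

\section{Conclusions}
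We have replaced the perturbative two-molecule picture of Ref.~\cite{GR} by inequalities valid for any number of bosonic molecules and any coupling. The ground-state $\av{L^2}$ is at most of order $N\min(\eta^2,\sqrt\eta)$, and this order is attained in dense samples. At weak coupling its leading term is (\ref{weak}), uniformly in $N$. A macroscopic transfer of angular momentum requires a macroscopic excitation energy.

The results concern rigid rotators with point dipoles and isotropic short-range forces, without hyperfine structure. For real molecules this description may fail at large $\eta$. We have not evaluated the constants in Results 2 and 3(i,ii), and we do not claim that the error $\varepsilon$ is optimal. An analogue of Results 1--3 for many fermions remains open.

\end{document}
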